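\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{\rm THEOREM}[section]
\newtheorem{lem}[thm]{\rm LEMMA}
\newtheorem{prop}[thm]{\rm PROPOSITION}
\newtheorem{rem}[thm]{\rm REMARK}
\newtheorem{ex}[thm]{\rm EXAMPLE}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the classification of defective threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the Chiantini--Ciliberto classification of minimally
$k$--defective threefolds, $k\geq 2$ (Theorem \ref{main}). It needs no induction
on $k$, and it uses neither the classification of $1$--defective threefolds nor
that of weakly defective surfaces. It also shows that one family must be added
to the original list.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

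Let $X\subset\pp^r$ be an irreducible, non--degenerate, complex projective
threefold, and let $s^{(k)}$ be the dimension of the variety $S^k(X)$ swept out
by the spans of $k+1$ points of $X$. Put $\delta_k=\min\{r,4k+3\}-s^{(k)}$. Then
$X$ is {\it $k$--defective} if $\delta_k>0$, and {\it minimally} so if $k$ is
the least integer with this property.

Defective surfaces were determined by Terracini \cite{Te}, and $1$--defective
threefolds by Scorza \cite{Sc}; see \cite{WDV}, \cite{CC1}, \cite{CCR} for
modern treatments. For threefolds with $k\geq2$ the problem was solved by
Chiantini and Ciliberto \cite{CC}, and theirs is the only proof known to us.
They project from $k-1$ tangent spaces, apply Scorza's theorem and the
classification of weakly defective surfaces, and lift the resulting
descriptions back to $X$ by several separate inductions. They also need the
Castelnuovo--Humbert theorem on involutions and results on tangentially
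degenerate varieties.

The proof below uses none of these. Let $X_k$ be the projection of $X$ from its
tangent spaces at $k$ general points $p_1,\dots,p_k$. A general tangent
hyperplane to $X_k$ is a hyperplane tangent to $X$ at $k+1$ points
$p_0,\dots,p_k$, and these points play symmetric roles. We use this in two ways.
First, the rank of the Hessian of the hyperplane is known at $p_0$, hence at
$p_1$, where the Hessian depends {\it linearly} on the hyperplane. Outside the
case of cones, this bounds $r$ and describes $X_k$ by means of quadratic forms.
Secondly, a symmetric object which does not depend on $p_0$ is constant. This
transfers the description to $X$ in one step.

The division into cases according to the {\it tangential contact locus}
$\Gamma$, and the use of Castelnuovo's bounds, are taken from \cite{CC}.
The study of secant defects through Hessians, i.e. through the second
fundamental form, goes back to \cite{GH}; for its link with tangential
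projections when $k=1$, see \cite{IR}, \cite{CCR}. Other borrowed ideas are
credited where they occur. Sections \ref{prel} and \ref{contact} contain the
preliminaries, \S\S \ref{div}, \ref{red}, \ref{curv} treat the three
possibilities for $\Gamma$, and \S \ref{conv} proves the converse.

We write $n_k=\dim X_k$, and $v_2$ for the $2$--uple embedding. {\it Genus}
means the arithmetic genus of a general curve section. We say that $X$ {\it sits
in a cone over $Z$ with vertex $\pp^s$} if the projection from some $\pp^s$ maps
$X$ onto $Z$; for $s=-1$ this means $X=Z$. A variety is {\it $k$--weakly
defective} if a general hyperplane tangent at $k+1$ general points is tangent
along a locus of positive dimension through them.

\begin{thm}\label{main}
Let $X\subset\pp^r$ be a minimally $k$--defective threefold, $k\geq2$. Then
$n_k\in\{1,2\}$ and $s^{(k)}=4k+n_k<r$. One has $\delta_k=1$, except in case
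(12) with $r>4k+2$, where $\delta_k=2$.

\smallskip\noindent
{\rm (a)} If $\Gamma$ is an irreducible surface, then $r=4k+1+n_k$, and $X$ sits
in a cone with vertex $\pp^s$ over $v_2(Y)$, where $Y\subseteq\pp^{k+1}$ is
non--degenerate and one of the following holds:
\begin{itemize}
\item[(1)] $Y$ is a threefold of minimal degree $k-1$, and $s=n_k-1$;
\item[(2)] $k=3$, $Y$ is a hypersurface of degree $\geq3$, and $s=n_k-2$;
\item[(3)] $Y$ is a threefold of degree $k$ and genus $1$, and $s=n_k-2$;
\item[(4)] $n_k=2$, $s=-1$, and $Y$ is a threefold of degree $k$ and genus $0$,
which has a double line or is a cone, with vertex a line, over a smooth
rational curve in $\pp^{k-1}$;
\item[(5)] $k=4$, $n_k=2$, $s=-1$, and $Y$ is a threefold of degree $\geq5$
lying on a quadric;
\item[(6)] $k\geq4$, $n_k=2$, $s=-1$, and $Y$ is a threefold of degree $k+1$ and
genus $2$;
\item[(7)] $Y$ is a surface of minimal degree $k$, and $s=k-2+n_k$;
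\item[(8)] $k=2$, $n_k=2$, $s=1$, and $Y$ is a surface of degree $\geq3$;
\item[(9)] $k\geq3$, $n_k=2$, $s=k-1$, and $Y$ is a surface of degree $k+1$ and
genus $1$.
\end{itemize}

\noindent
{\rm (b)} If $\Gamma$ is reducible, then $X$ sits in a cone with vertex $\pp^s$
over a variety $Z$, and in no cone with smaller vertex over a variety of the
same dimension, where:
\begin{itemize}
\item[(10)] $r\geq4k+3$, $n_k=2$, $s=k-1$, and $Z$ is a surface which is not
$k$--weakly defective; or
\item[(10$'$)] $r\geq4k+3$, $n_k=2$, $s=k-1$, and $Z$ is the tangent developable
of a curve; or
\item[(11)] $r\geq4k+3$, $n_k=2$, $s=2k$, and $Z$ is a curve; or
\item[(12)] $r\geq4k+2$, $n_k=1$, $s=2k-1$, and $Z$ is a curve.
\end{itemize}
One obtains (10) if $\Gamma$ is a curve, and one of the other three cases if it
is a surface.

\smallskip\noindent
{\rm (c)} If $\Gamma$ is an irreducible curve, then it is a rational normal
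curve of degree $2k$, $n_k=2$, and:
\begin{itemize}
\item[(13)] $4k+3\leq r\leq4k+5$, and $X$ is $v_2(Y)\subset\pp^{4k+5}$, or its
projection from a point or a line, where $Y\subset\pp^{k+2}$ is a threefold of
minimal degree $k$; or
\item[(14)] $r=4k+3$, and $X$ is a linearly normal subvariety of the Segre
variety $\pp^{k+1}\times\pp^{k+1}$, not contained in $v_2(\pp^{k+1})$, whose
images in both factors are non--degenerate.
\end{itemize}

Conversely, a threefold with the value of $r$ and the geometric description
given in one of these cases is $k$--defective. It is minimally $k$--defective,
with the stated invariants, provided that in cases (7)--(9), (11), (12)
\begin{itemize}
\item[$(*)$] it sits in no cone over a surface with vertex of dimension $<k-1$.
\end{itemize}
In cases (1)--(9), (14), and (13) with $r<4k+5$, it is then not $h$--defective
for any $h>k$. In case (13) with $r=4k+5$ it is $(k+1)$--defective. In cases
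(10)--(12) it can be $h$--defective for any given $h>k$.
\end{thm}

\begin{rem}\rm
This is Theorem 0.1 of \cite{CC} (we refer to the arXiv version), with the
following corrections.

Case (10$'$) is missing there, and in case (10) the components of $\Gamma$ need
not be lines. Example \ref{missing} proves both assertions. We have also
corrected the misprinted values of $\delta_k$ in (3), of $s^{(k)}$ in (7), and
of $n_k$ in (13).

Condition $(*)$ does not weaken the converse of \cite{CC}, where the values of
$s^{(k)}$ and $n_k$ are part of each description. Indeed these values give
$s^{(k-1)}=s^{(k)}-n_k-1=4k-1$, which implies $(*)$ by \eqref{vertex} below. If
they are not assumed, a condition is needed, for instance to prevent $X$ from
being itself a cone.
\end{rem}

\section{PRELIMINARIES AND NOTATION}\label{prel}

\subsection{}
Varieties are complex, irreducible and projective. Let $\pp^r$ be the space of
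lines in $V$, and put $W=V^*$. Subspaces of $V$ are counted with their vector
dimension, so a vertex $\pp^s$ is a subspace $\Pi$ with $\dim\Pi=s+1$. For a
smooth point $p\in X$, let $T_p\subset V$ be the affine tangent space. For a
tuple $R$ of points, put $T_R=\sum_{p\in R}T_p$.

Divisors and intersection numbers are taken on a fixed desingularization of $X$,
on which $W$ is a base point free space of sections of a line bundle $H$. If $U$
is a space of sections, $U(-R)$ and $U(-2R)$ consist of the sections which
vanish, respectively vanish doubly, at the points of $R$. Thus
$W(-2R)=T_R^\perp$. The span of the products of elements of $U$ and $U'$ is
written $UU'$.

Throughout, $p_0,\dots,p_k$ are general points of $X$, and
$$P=(p_0,\dots,p_k),\qquad Q=(p_1,\dots,p_k),\qquad Q'=(p_2,\dots,p_k).$$
A statement about $P$ remains true when the points are permuted. In particular,
a symmetric function of $P$ which does not depend on $p_0$ is constant. We refer
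to both remarks by the words {\it by symmetry}.

\subsection{}\label{facts}
We use the theorems of Bertini and the following classical facts (see
\cite{Zak}, \cite{GH}, \cite{ACGH}).
\begin{itemize}
\item[(a)] {\it Terracini's lemma.} $T_P$ is the affine tangent space to
$S^k(X)$ at a general point of the span of $P$.
\item[(b)] {\it Biduality} holds, and the closure of a general fibre of the
Gauss map of a variety is a linear space.
\item[(c)] $X$ projects from $\Pi$ onto a variety of dimension $\dim X-j$ if and
only if $\dim(T_p\cap\Pi)=j$ for general $p$. The points common to all general
tangent spaces of a variety form its vertex.
\item[(d)] A surface is {\it developable} if its Gauss map is not generically
finite. It is then a cone or the tangent developable of a curve. Otherwise its
general tangent hyperplane section has a non--degenerate Hessian at the point of
contact, and its dual variety is a hypersurface.
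\item[(e)] {\it Trisecant lemma.} If a non--degenerate variety has codimension
$\geq j$, the span of $j$ general points of it contains no further point of it.
\item[(f)] Projection from a general point of a non--linear variety preserves
its dimension. Hence, if a space $G$ of sections has dimension $k+2$ and its
image has dimension $\geq2$, then $G(-Q')$ maps $X$ dominantly to $\pp^2$. So
$G(-Q)=\langle a,b\rangle$, with $da,db$ independent at each point of $Q$.
\end{itemize}

\subsection{}
Let $Y\subseteq\pp^N$ be non--degenerate, of dimension $n$, codimension $c$,
degree $d$ and genus $\pi$. Put
$\varepsilon=\binom{c+1}2-h^0(\mathcal I_Y(2))$, so that the Hilbert function of
$Y$ satisfies
\begin{equation}\label{hilb}
h_Y(2)=(n+1)(N+1)-\tbinom{n+1}2+\varepsilon .
\end{equation}
The next two lemmas are known (see \cite{Park}, \cite{BS}); we include the short
proofs.

\begin{lem}\label{cast}
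One has $\varepsilon\geq0$, with equality if and only if $d=c+1$. If
$\varepsilon=1$, then either $c=1$ and $d\geq3$, or $(d,\pi)=(c+2,1)$. If
$\varepsilon=2$, then either $c=2$, $d\geq5$ and $Y$ lies on a quadric, or
$c\geq3$ and $(d,\pi)=(c+3,2)$, or $(d,\pi)=(c+2,0)$.
\end{lem}

\begin{proof}
A general $\pp^c$ meets $Y$ in a set $F$ of $d$ points in linear general
position, which impose at least $\min\{d,2c+1\}$ conditions on quadrics. The
quadrics through $Y$ restrict injectively to $\pp^c$. Hence
$\varepsilon\geq\min\{d-c-1,c\}$.

If $d\leq2c$, the ideal of $d$ points in linear general position in $\pp^c$ is
generated by quadrics \cite{GL}. In this range, therefore, $\varepsilon=d-c-1$
means that the ideal of $Y$ maps onto that of $F$. This says that $Y$, or
equivalently its curve section, is arithmetically Cohen--Macaulay. That in turn
is the condition for equality in Castelnuovo's bound
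$\pi\leq\sum_{j\geq1}(d-h_F(j))=d-c-1$. So for $d\leq 2c$ one has
$\varepsilon=d-c-1$ if and only if $\pi=d-c-1$. The assertions follow.
\end{proof}

\begin{lem}\label{double}
Suppose $n=3$, $\varepsilon=2$ and $(d,\pi)=(c+2,0)$. Then $Y$ has a double
line, or is a cone with vertex a line over a smooth rational curve.
\end{lem}

\begin{proof}
A variety of degree $c+2$ which is not arithmetically Cohen--Macaulay is a
birational projection, from an external point, of a variety
$Y'\subset\pp^{N+1}$ of minimal degree \cite[Theorem 1.2]{BS}. The coordinate
ring $\C[Y']$ has regularity $1$, and $Y'$ is smooth off its vertex \cite{EH}.
So, as a module over $\C[\pp^N]$, the ring $\C[Y']$ has two generators, of
degrees $0$ and $1$, with relations of degree $2$. Hence $\C[Y']/\C[Y]$ is the
coordinate ring of a linear space $\ell$, shifted by one. By \eqref{hilb} it has
dimension $2$ in degree $2$, so $\ell$ is a line. The fibres of $Y'\to Y$ over
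$\ell$ have length $2$. If the general one lies in the smooth locus of $Y'$,
then $Y$ has multiplicity $2$ along $\ell$. Otherwise $Y'$, and so $Y$, is a
cone with vertex a line. The base of $Y$ is smooth and rational since $\pi=0$.
\end{proof}

\subsection{}\label{types}
Until the end of \S \ref{curv}, $X$ is a minimally $k$--defective threefold, and
$k\geq1$ unless otherwise stated. Then $\dim T_Q=4k$. By \S \ref{facts}(c), if
$X$ sits in a cone with vertex $\Pi$ over a variety of dimension $3-j$, then
\begin{equation}\label{vertex}
\dim\Pi\geq\dim(\Pi\cap T_Q)\geq jk .
\end{equation}

The space $W(-2Q)$ defines the tangential projection
$\tau:X\map X_k\subset\pp^{r-4k}$, and $T_P/T_Q$ is the affine tangent space to
$X_k$ at $\tau(p_0)$. By Terracini's lemma $s^{(k)}=4k+n_k$. Defectivity gives
$n_k\leq2$ and $X_k\neq\pp^{r-4k}$, so $X_k$ is not linear and $n_k\geq1$. Thus
$\delta_k$ is determined by $r$ and $n_k$, and $X$ is of one of three types:
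\begin{itemize}
\item[I.] $X_k$ is a curve, or a cone over a curve;
\item[II.] $X_k$ is a tangent developable;
\item[III.] $X_k$ is a non--developable surface.
\end{itemize}

Let $W_Q\subseteq W(-2Q)$ be the span of the spaces $W(-2P)$ as $p_0$ varies,
i.e. the span of the tangent hyperplanes of $X_k$. It is the annihilator of the
vertex of $X_k$. In types II and III one has $W_Q=W(-2Q)$. In type I, $W_Q$ has
codimension $n_k-1$ and maps $X$ onto a curve which is not a line.

\section{CONTACT LOCI AND HESSIANS}\label{contact}

Let $\Gamma_i$ be the closure of the component through $p_i$ of the set
$C_P=\{x\in X_{\rm reg}:T_x\subseteq T_P\}$, and let $t_i$ be its affine tangent
space at $p_i$. The tangential contact locus is
$\Gamma=\Gamma_0\cup\dots\cup\Gamma_k$. The following lemma justifies the
definition. It holds for any variety and any number of points
(cf. \cite[Proposition 3.9]{CC2}).

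\begin{lem}\label{span}
$C_P$ is smooth at each $p_i$. The span $\Lambda$ of $\Gamma$ equals
$t_0+\dots+t_k$, and it is the closure of the fibre over $T_P$ of the Gauss map
of $S^k(X)$.
\end{lem}

\begin{proof}
Near $P$, the fibre of the map $P\mapsto T_P$ is $C_P^{k+1}$, which is therefore
smooth at $P$. On affine cones this map is, by Terracini's lemma, the addition
map followed by the Gauss map of $S^k(X)$. At a general point the addition map
is a submersion onto the cone over $S^k(X)$. So it maps the product of the cones
over the $\Gamma_i$ dominantly and submersively to the Gauss fibre, which is
linear.
\end{proof}

Note that a general point of $\Gamma_0\times\dots\times\Gamma_k$ is again a
general tuple, with the same $T_P$ and the same $\Gamma$.

Near $p_0$, the set $C_P$ is the inverse image under $\tau$ of a Gauss fibre of
$X_k$. So $\Gamma$ is a surface in types I and II, and a curve in type III. The
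fibre of $\tau$ has affine tangent space $p_0+(T_{p_0}\cap T_Q)\subseteq t_0$.
By symmetry, every linear relation among the $T_{p_i}$ is a relation among the
$t_i$. Hence
\begin{equation}\label{dimspan}
\dim\Lambda=(k+1)(\dim\Gamma+1)-1\qquad\text{if } n_k=2 .
\end{equation}

\begin{lem}\label{sweep}
Fix $Q$ and let $p_0$ vary. If the varieties $\Gamma_1$ sweep out $X$, then
$\Gamma$ is irreducible. If $\Gamma$ is irreducible, it is the whole general
fibre of the map $p_0\mapsto T_P$.
\end{lem}

\begin{proof}
Under the first hypothesis $(x,Q)$ is a general tuple for general
$x\in\Gamma_1$. Then $T_{(x,Q)}=T_P$, so the components of its contact locus
through $x$ and through $p_1$ coincide. By symmetry all components coincide. If
$\Gamma$ is irreducible, each component of the general fibre is the $\Gamma_0$
of one of its points. It thus equals $\Gamma_1$, which is determined by $T_P$.
\end{proof}

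Taking Hessians at $p_1$ gives a linear map
$$q:W(-2Q)\longrightarrow{\rm Sym}^2\Omega,$$
where $\Omega$ is the cotangent space of $X$ at $p_1$. Let $h\in W(-2P)$ be
general. As $p_0$ varies, $h$ is a general point of the dual variety $X_k^*$.
Its Hessian at $p_0$ is the pull--back of its Hessian on $X_k$. By symmetry we
conclude that
\begin{equation}\label{rank}
q(h)\text{ has rank }3-\dim\Gamma,\text{ and its kernel is the tangent space to }
\Gamma_1 .
\end{equation}
In type III, let $\sigma(p_0)$ be the tangent direction of $\Gamma_1$ at $p_1$.
This defines a map $\sigma:X\map\pp^2$ to the plane of directions at $p_1$, on
which the $q(w)$ are conics.

\begin{prop}\label{conics}
Let $X$ be of type III, and suppose that $\det q$ is not identically zero. Then
$\tau$ is the composition of $\sigma$ with the map given by the conics $q(w)$,
$w\in W(-2Q)$. Moreover $\Gamma$ is irreducible, and it is the general fibre of
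$\sigma$.
\end{prop}

\begin{proof}
By \eqref{rank} the hypersurface $X_k^*$ is a component of the cubic $\det q=0$.
It is not a hyperplane, so it is a simple component, and the differential of
$\det q$ at $h$ is not zero. Since $q(h)$ has rank $2$ and kernel $\sigma(p_0)$,
this differential is proportional to $w\mapsto q(w)(\sigma(p_0))$. By biduality
it is also proportional to $w\mapsto w(p_0)$. This is the first assertion.

It follows that $\sigma$ is dominant. So the curves $\Gamma_1$ do not lie on a
surface, and $\Gamma$ is irreducible by Lemma \ref{sweep}. Finally $\sigma$ is
constant along $\Gamma$, and $\sigma(p_0)$ determines $\tau(p_0)$, hence $T_P$.
Lemma \ref{sweep} gives the last assertion.
\end{proof}

\section{THE IRREDUCIBLE DIVISORIAL CASE}\label{div}

In this section $\Gamma$ is an irreducible surface. The first lemma replaces the
Castelnuovo--Humbert theorem.

\begin{lem}\label{system}
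$\Gamma$ is the general member of a linear system $\pp(G)$, with $\dim G=k+2$,
whose image $Y\subseteq\pp^{k+1}$ has dimension at least $2$. The pencil $G(-Q)$
is a general line of $\pp(G)$.
\end{lem}

\begin{proof}
For fixed $Q$, the surfaces $\Gamma$ are the fibres of a rational map to a curve
(Lemma \ref{sweep}). They all pass through $p_1$, so the curve is rational and
they form a linear pencil $\ell_Q$. Thus the linear equivalence class of
$\Gamma$ does not depend on $p_0$, and by symmetry it is constant.

The surfaces $\Gamma$ fill a subvariety $M\subseteq|\Gamma|$ of dimension
$3(k+1)-2(k+1)=k+1$. Let $\pp(G)$ be its tangent space at a general point
$\Gamma=\dv g$. For general $Q\in\Gamma^k$ the line $\ell_Q\subseteq M$ passes
through this point, so it lies in $\pp(G)$ and equals $\pp(G(-Q))$. These lines
fill $\pp(G)$. Indeed $G/\langle g\rangle$ maps $\Gamma$ to a non--degenerate
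subvariety of $\pp^k$, and a general hyperplane is spanned by $k$ points of it.
Hence $M=\pp(G)$. Since $\dim M\geq2$ and the general member is irreducible, the
system is not composed with a pencil.
\end{proof}

\begin{prop}\label{squares}
If $X$ is of type I, then $r=4k+1+n_k$, and $W\supseteq\theta G^2$ for a fixed
section $\theta\neq0$.
\end{prop}

\begin{proof}
The map given by $W_Q$ contracts the members of the pencil
$G(-Q)=\langle a,b\rangle$. So $W_Q=\theta\,\mathcal E$, where $\mathcal E$ is a
space of forms in $a,b$, of some degree $e$, with no common factor. The section
$\theta$ is regular, because $a$ and $b$ have no common component. Now $e\geq2$
since $\dim W_Q\geq3$, and $e\leq2$ since $q(h)\neq0$. Hence
$W_Q=\theta\langle a^2,ab,b^2\rangle$, which gives the value of $r$. Moreover
$W(-2P)$ is spanned by $h=\theta g^2$, where $\dv g=\Gamma$. The divisor
$\dv\theta=\dv h-2\Gamma$ is symmetric in $P$ and does not depend on $p_0$, so
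it is constant. Thus $\theta g^2\in W$ for general $g\in G$.
\end{proof}

\begin{prop}\label{nodev}
If $X$ is of type II, then $r=4k+3$ and $k=1$.
\end{prop}

\begin{proof}
The space $W(-2Q)$ is spanned by the $W(-2P)$, and $q$ maps $W(-2P)$ onto the
line spanned by $(dg)^2$, where $\dv g=\Gamma$. By \S \ref{facts}(f), $K=\ker q$
has codimension $3$ in $W(-2Q)$, as does $W(-2P)$. Their intersection has
codimension $1$ in $W(-2P)$, hence in $K$. So a general double point imposes one
condition on $K$. This forces $\dim K=1$, i.e. $r=4k+3$.

Now $W(-2P)$ is spanned by one section $h(g)$, which depends only on $\Gamma$.
Represent the rational map $g\mapsto h(g)$ by coprime forms of degree $e$ on
$G$. Then $h(g)=g^2\theta(g)$, where $\theta:G\to H^0(H-2\Gamma)$ is polynomial
of degree $e-2$. On the general pencil $G(-Q)$ these forms span a space
$\mathcal E$ of binary forms, of dimension $4$, with no common factor. For
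$1\leq i\leq k$ let $\theta_i$ be the binary form $g\mapsto\theta(g)(p_i)$,
which is not zero by \eqref{rank}. The Hessian of $h(g)$ at $p_i$ is
$\theta_i(g)(dg)^2$. Writing $R_j$ for the binary forms of degree $j$, we get
$$\theta_iR_2\subset\mathcal E .$$
We assume $k\geq2$, and reach a contradiction by comparing $\theta_1$ and
$\theta_2$.

\smallskip
{\it Case 1: $\theta_1$ and $\theta_2$ are proportional.} Fix a general
$g\in G$. Let $U$ be the restriction of $W$ to $\Gamma=\dv g$, and let $\theta'$
be the differential of $\theta$ at $g$. For $a\in G$ one has, on $\Gamma$,
$$h(g+sa)=\theta(g)a^2\,(s^2+f_as^3+\cdots),\qquad f_a=\theta'(a)/\theta(g),$$
and all the coefficients lie in $U$. The hypothesis gives $f_a(p_1)=f_a(p_2)$
for $a\in G(-Q)$. Moving $p_3,\dots,p_k$ on $\Gamma$, we get by linearity the
same equality for all $a\in G(-p_1-p_2)$.

For $x\in\Gamma$, consider the affine line in $G^*$ through the point
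$a\mapsto f_a(x)$ with direction $a\mapsto a(x)$. We have just shown that two
general such lines meet. Their directions span a space of dimension $k+1\geq3$,
so they are not coplanar. Hence they pass through one point $c\in G^*$. This
means that $f_a=c(a)+\mu a$, for a rational section $\mu$ on $\Gamma$ which does
not depend on $a$.

Take $a$ with $G(-Q)=\langle g,a\rangle$. Since $g$ is general in this pencil,
the first four coefficients of $h(g+sa)$ span $W(-2Q)$. Their restrictions to
$\Gamma$ span a pencil, because $\tau(\Gamma)$ is a line. Therefore $\mu\neq0$.
Now $U$ contains $\theta(g)\mu b^3$ for all $b\in G$, hence it contains
$\theta(g)\mu a^2G$. So $\dim U(-2Q)\geq k+1\geq3$, double points being taken on
$\Gamma$. But $\dim U=3k+2$ by \eqref{dimspan}, and $t_1,\dots,t_k$ are
independent, so $\dim U(-2Q)=2$. This is a contradiction.

\smallskip
{\it Case 2: $\theta_1$ and $\theta_2$ are not proportional.} Then
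$\mathcal E=\theta_1R_2+\theta_2R_2$. So $\theta_1,\theta_2$ are coprime, and
$\theta_1R_2\cap\theta_2R_2=\theta_1\theta_2R_{4-e}$ has dimension $2$. Hence
$e=3$ and $\theta$ is linear.

Let $x_0,x_1,x_2$ be a basis of $G(-Q')$, and put $m_i=\theta(x_i)$. The linear
map $F\mapsto\sum m_i\,\partial F/\partial x_i$ sends $g^3$ to $3h(g)$. So it
maps the ten--dimensional space of cubics in the $x_i$ to the
eight--dimensional space $W(-2Q')$. Let $N$ be its kernel. Two independent
cubics of $N$ have generically independent gradients, so they determine
$(m_0:m_1:m_2)$ as a function of $(x_0:x_1:x_2)$. The image of our linear map
therefore maps $X$ to a variety of dimension $\leq2$, whereas $W(-2Q')$ maps it
to a threefold. Hence $\dim N\geq3$.

All the gradients of the cubics of $N$ are orthogonal to $(m_0,m_1,m_2)$, so $N$
is composed with a pencil. For degree reasons this is a pencil of lines. In a
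suitable basis, either $N$ consists of cubics in $x_0,x_1$, or
$N=x_2\langle x_0^2,x_0x_1,x_1^2\rangle$. In the first case $m_0=m_1=0$, which
makes $\theta_1$ and $\theta_2$ proportional. In the second case
$$(x_0,x_1,-2x_2)=\lambda\,(m_0,m_1,m_2)$$
for a rational section $\lambda$. At $p_2$ all the $x_i$ vanish, while some
$m_i$ does not, since $\theta_2\neq0$. So $\lambda$ is regular and zero at
$p_2$, and there all the $dx_i$ are multiples of $d\lambda$. This contradicts
\S \ref{facts}(f).
\end{proof}

\begin{ex}\rm
For $k=1$ type II does occur. Take the cone in $\pp^7$ over the surface
parametrized by $(1,x,y,x^3,x^2y,xy^2,y^3)$. For every linear form $u$ in $x,y$,
the hyperplane section $u^3-3u-2=(u+1)^2(u-2)$ is double along $u=-1$, and the
residual divisor moves with $u$. So the constancy of $\theta$ is not automatic.
\end{ex}

\begin{thm}\label{parta}
If $k\geq2$, then $X$ is as in one of the cases (1)--(9).
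\end{thm}

\begin{proof}
By the two propositions, $r=4k+1+n_k$ and $X$ sits in a cone over $v_2(Y)$ with
vertex $\pp^s$, where $s=r-h_Y(2)$. We apply \eqref{hilb} and Lemma \ref{cast}.

If $Y$ is a threefold, then $c=k-2$ and $s=n_k-1-\varepsilon\geq-1$. For
$\varepsilon=0$ we get (1), and for $\varepsilon=1$ we get (2) or (3). For
$\varepsilon=2$ we get (5), (6) or, by Lemma \ref{double}, (4).

If $Y$ is a surface, then $c=k-1$ and $s=k-2+n_k-\varepsilon$, while $s\geq k-1$
by \eqref{vertex}. For $\varepsilon=0$ we get (7), and for $\varepsilon=1$ we
get (8) or (9).
\end{proof}

\section{THE REDUCIBLE CASE}\label{red}

The next lemma adapts the classical argument on families of pairwise incident
planes (cf. \cite{Morin}).

\begin{lem}\label{planes}
Let $X$ be of type II or III, and let $v$ be the tangent line at $p_0$ to the
fibre of $\tau$. If $v$ stays in a fixed plane as $p_1$ varies, then $v$ does
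not depend on $p_1$.
\end{lem}

\begin{proof}
Suppose that $v$ moves, so that the plane is determined by $p_0$ and $Q'$. Fix
$Q'$, and let $E_{p_0}$ be the image of this plane in $V/T_{Q'}$. The spaces
$E_p$ have dimension $3$, and they span $V/T_{Q'}$, which has dimension at least
$8$. The images of $T_{p_0}$ and $T_{p_1}$ meet in a space of dimension $1$. It
lies on the image of $v$, hence in $E_{p_0}$, and by symmetry in $E_{p_1}$.

Thus, for general $p,x,y,z\in X$, the space $E_p\cap E_x$ has dimension $1$ and
moves with $x$. It follows that $E_x+E_y+E_z$ has dimension at most $6$, so it
does not contain $E_p$. Therefore the spaces $E_p\cap E_x$, as $x$ varies, span
a projective line $L_p$. The lines $L_p$ meet pairwise at variable points, so
they lie in a plane $\Pi$.

By \S \ref{facts}(c), $X_{k-1}$ projects from $\Pi$ to a variety of dimension
$\leq1$. So does $X_k$ from the image of $\Pi$, which is at most a point. Then
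$X$ is of type I, a contradiction.
\end{proof}

\begin{thm}\label{partb}
Suppose that $\Gamma$ is reducible, or that $X$ is of type III with
$\det q\equiv0$. Then $\Gamma$ is reducible, and $X$ is as in (11) or (12) in
type I, as in (10\/$'$) in type II, and as in (10) in type III.
\end{thm}

\begin{proof}
Let $\nu$ be the dimension of the image of $X$ under $W_Q$. Thus $\nu=1$ in type
I, and $\nu=2$ otherwise.

\smallskip
{\it Step 1: the tangent space $D_{p_0}$ to the fibre of this map does not
depend on $Q$.} In types I and II the surface $\Gamma_1$ cannot move with $p_0$,
by Lemma \ref{sweep}. By symmetry $\Gamma_0$ depends only on $p_0$. In type I it
is a component of the fibre. In type II its tangent plane contains $v$, and
Lemma \ref{planes} applies.

In type III we have $\det q\equiv0$, by Proposition \ref{conics}. So the general
conic $q(w)$ is a pair of lines, and by Bertini's theorem either its double
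point or one of the lines is fixed. By \eqref{rank}, the tangent line to
$\Gamma_1$ at $p_1$ stays in a plane as $p_0$ varies. Now apply Lemma
\ref{planes}, with $p_0$ and $p_1$ exchanged.

\smallskip
{\it Step 2: the cone.} The rational functions whose differentials vanish on the
distribution $D$ form a field. It contains the ratio of any two non--zero
elements of $W_Q$. If two general tuples $P,P^*$ differ in one point, then
$W(-2P)$ and $W(-2P^*)$ lie in the same $W_Q$. Changing the points one at a
time, we see that the field contains all ratios of elements of the span $W^0$ of
the spaces $W(-2P)$. Since $W^0\supseteq W_Q$, the projection from
$\Pi=(W^0)^\perp$ maps $X$ onto a variety $Z$ of dimension $\nu$.

The projection of $Z$ from its tangent spaces at the images of $Q$ still has
dimension $\nu$, again because $W^0\supseteq W_Q$. By symmetry, $k+1$ general
tangent spaces of $Z$ are independent. They span $T_P/\Pi$, so
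$$\dim\Pi=4k+1+n_k-(k+1)(\nu+1).$$
This is $k$ if $\nu=2$, and $2k-1+n_k$ if $\nu=1$. No smaller vertex is
possible, by \eqref{vertex}. For case (11), note that a vertex of vector
dimension $2k$ over a curve lies in $T_Q$, which forces $n_k=1$. This settles
type I.

\smallskip
{\it Step 3: the surface $Z$.} In types II and III, \eqref{vertex} gives
$\Pi\subset T_Q$, so $X_k$ is also the $k$--th tangential projection $Z_k$ of
$Z$. In type III it follows from \S \ref{facts}(d) that $Z$ is not $k$--weakly
defective. Moreover $\Gamma_0$ is contracted by $X\map Z$, so $\Gamma$ is
reducible.

In type II, let $M_{p_0}\subset V/\Pi$ be the span of the tangent spaces to $Z$
along the image of $\Gamma_0$, which is a curve. It depends only on $p_0$. The
spaces $M_{p_1},\dots,M_{p_k}$ lie in $T_P/\Pi$ for all general $p_0$. Since
$W_Q=W(-2Q)$, they lie in $T_Q/\Pi$. So $k$ general spaces $M_p$ span a space of
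dimension $3k$, and $k+1$ of them span one of dimension $3k+3$. The increase of
dimension on adding a further general $M_p$ can only diminish, hence it is
always $3$. Thus $\dim M_p=3$, and $Z$ is developable. It is not a cone, because
$Z_k$ is a surface.
\end{proof}

\begin{ex}\label{missing}\rm
Let $Z\subset\pp^N$, $N\geq3k+3$, be a surface with $k+1$ independent general
tangent planes, parametrized by $\phi(t,u)$. Let $X\subset\pp^{N+k}$ be
parametrized by
$$(\phi(t,u),\,z,\,z^2,\dots,z^k).$$
Then $T_p$ meets the vertex $\Pi=\C^k$ along $(1,2z,\dots,kz^{k-1})$, and $k$
general such vectors span $\Pi$. So $\dim T_Q=4k$ and $X_k=Z_k$, and $X$ is
minimally $k$--defective.

Let $Z$ be the tangent developable of the rational normal curve of degree
$N\geq3k+6$. Then $X_k$ is the tangent developable of the rational normal curve
of degree $N-3k$. As $r>4k+5$, the only cases of the list of \cite{CC} which
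could contain $X$ are (10), (11) and (12). But in these cases, by
\eqref{vertex}, $X_k$ is respectively non--developable, a cone, and a curve. So
(10$'$) cannot be omitted.

If $Z$ is a Veronese surface of high degree, we are in case (10), and the
$\Gamma_i$ are rational normal curves of degree $k$. Similarly, for large $N$,
the functions $1,t,\dots,t^N$, $y,\dots,y^k$, $z,\dots,z^m$ give a threefold as
in (11) if $m=k+1$, and as in (12) if $m=k$.
\end{ex}

\section{THE IRREDUCIBLE CURVILINEAR CASE}\label{curv}

In this section $\Gamma$ is an irreducible curve. So $X$ is of type III, and
$\det q\not\equiv0$ by Theorem \ref{partb}. Hence Proposition \ref{conics}
applies.

\begin{lem}\label{rnc}
$\Gamma$ is a rational normal curve of degree $2k$.
\end{lem}

\begin{proof}
By \eqref{dimspan}, $\Gamma$ spans a $\pp^{2k}$. Since $t_2,\dots,t_k$ are
independent, its image in $X_{k-1}$ is a plane curve through two general points
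of $X_{k-1}$. By the trisecant lemma it is a conic. So the projection of
$\Gamma$ from its tangent lines at $Q'$ is a conic.

This projection is birational. Indeed, let $u_Q$ be the hyperplane of $\pp^{2k}$
tangent to $\Gamma$ at $Q$. If $x$ has the same image as $p_1$, then
$u_{(x,Q')}=u_Q$. By Lemma \ref{span}, applied to $k$ points of the curve
$\Gamma$, this hyperplane determines the span of the points. So $x$ lies in the
span of $Q$, and $x=p_1$ by the trisecant lemma.

Now $u_Q$ is the pull--back of a tangent line to the conic. So, on the
normalization of $\Gamma$, the effective divisor $\dv u_Q-2Q$ does not depend on
$p_1$. By symmetry it is constant. The $u_Q$ have no common point, because
neither $\Gamma$ nor any of its successive tangential projections, down to the
conic, is a cone. Hence $\dv u_Q=2Q$.
\end{proof}

We shall bound spaces of sections by restricting them to these curves, as in
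\cite{PT}, \cite{PR}. Let $L$ be a line bundle with $L\cdot\Gamma=jk$, where
$j=1$ or $2$. A section in $H^0(L)(-jQ)$ with multiplicity $>j$ at $p_1$ vanishes
on all the curves $\Gamma$ through $Q$, so it is zero. Thus there is an
injection
\begin{equation}\label{jets}
H^0(L)(-jQ)\hookrightarrow{\rm Sym}^j\Omega .
\end{equation}

\begin{thm}\label{partc}
$X$ is as in (13) or (14).
\end{thm}

\begin{proof}
{\it Step 1: we may assume $W=H^0(H)$.} By Lemma \ref{rnc}, the system
$H^0(H)(-2Q)$ contracts the curves $\Gamma$ through $Q$. Its image projects onto
$X_k$, so it is a non--developable surface. Hence the image $\overline X$ of $X$
under $H^0(H)$ is minimally $k$--defective, with the same curves $\Gamma$. Since
$r\geq4k+3$, if $\overline X$ is as in (13) then so is its projection $X$, and
if $\overline X$ is as in (14) then $X=\overline X$.

\smallskip
{\it Step 2: the spaces $W(-2P)$ span $W$.} Since $W_Q=W(-2Q)$, we must show
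that a vector $w$ lying in all general $T_Q$ is zero. Write $w=w_1+\dots+w_k$
with $w_i\in T_{p_i}$. As $w\in T_{(p_0,Q')}$, we have
$w_1\in T_{p_1}\cap T_{(p_0,Q')}$. If $w_1\neq0$, then $p_1$ and $w_1$ span
$t_1$ for general $p_0$, and $\sigma$ is constant, which is absurd. By symmetry
$w=0$.

\smallskip
{\it Step 3: factoring $H$.} Over a dense open subset of $\pp^2$, the map
$\sigma$ is smooth with irreducible fibres. Let $l$ be a line meeting this open
set. The corresponding member of the net defining $\sigma$ is
$\sigma^*l=D_l+E_l$, where $D_l$ is the prime divisor swept out by the fibres
over $l$. The effective divisor $E_l$ takes finitely many values, and it is zero
for general $l$.

For general $h\in W(-2P)$ write $q(h)=l_1l_2$, and put $A=D_{l_1}$,
$B=D_{l_2}$. By Proposition \ref{conics}, $\dv h-\sigma^*l_1-\sigma^*l_2$
depends only on $Q$. Hence
$$\dv h=A+B+\Delta ,$$
where the divisor $\Delta$ and the unordered pair of classes of $A$ and $B$
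depend only on $Q$. But $A$ and $B$ are the components of $\dv h$ containing
$\Gamma$, and this description is symmetric in $P$. So $\Delta$ and the pair of
classes are constant. By Step 2, $\Delta$ is a fixed part of $W$, hence zero,
and
$$W=H^0(A)H^0(B).$$

The divisors $A$ and $B$ meet a general curve $\Gamma$ through $Q$ in the $k$
points of $Q$, and $H\cdot\Gamma=2k$. So $A\cdot\Gamma=B\cdot\Gamma=k$. Both
divisors contain $P$. Together with \eqref{jets} this gives
$$k+2\leq h^0(A),\,h^0(B)\leq k+3,\qquad h^0(2A)\leq4k+6 .$$

\smallskip
{\it Step 4: conclusion.} Suppose $h^0(A)=h^0(B)=k+2$. Then $X$ is a linearly
normal subvariety of $\pp^{k+1}\times\pp^{k+1}$ with non--degenerate
projections. The space $W(-2Q)$ has dimension at least $4$, and it is spanned by
products of elements of the two pencils $H^0(A)(-Q)$ and $H^0(B)(-Q)$. So
$r=4k+3$. Moreover $X$ does not lie in $v_2(\pp^{k+1})$, for then the two
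pencils would coincide. This is case (14).

Otherwise we may assume $h^0(A)=k+3$. By \eqref{jets}, a general $l\in\Omega$ is
the differential of a section in $H^0(A)(-Q)$. This section vanishes on the
curves $\Gamma$ through $Q$ which are tangent to $l=0$, i.e. on $D_l$. As
$D_l=\sigma^*l$ is linearly equivalent to $B+E_{l_2}$, the class $A-B$ is
effective. Multiplication by a section of $A-B$ embeds $W$ in $H^0(A)^2$. So $X$
is a projection of $v_2(Y)$, where $Y\subseteq\pp^{k+2}$ is the image of $X$
under $H^0(A)$. In particular $Y$ is a threefold, and $h_Y(2)\leq4k+6$. By
\eqref{hilb} and Lemma \ref{cast}, equality holds and $Y$ has minimal degree.
This is case (13).
\end{proof}

\section{THE CONVERSE}\label{conv}

Theorems \ref{parta}, \ref{partb} and \ref{partc}, with \S \ref{types}, prove
parts (a), (b), (c) of Theorem \ref{main} and give the invariants. For the rest
we need one lemma, in which $X$ is any threefold.

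\begin{lem}\label{products}
Suppose $W\supseteq\theta AB$, where $\theta\neq0$, the spaces $A,B$ have
dimension $m$, and $AB$ defines a generically finite map. If $X$ sits in a cone
with vertex $\Pi$ over a variety of dimension $3-j$, with $j=1$ or $2$, then
$\dim\Pi\geq j(m-j)$.
\end{lem}

\begin{proof}
Take general points $x_1,\dots,x_{m-j}$, and a relation $\sum w_i=0$ with
$w_i\in T_{x_i}\cap\Pi$. It suffices to show that $w_1=0$. Let $\alpha\in A$
vanish at all the points, and let $\beta\in B$ vanish at all of them except
$x_1$. Applying $\theta\alpha\beta$ to the relation gives $d\alpha(w_1)=0$.

The map $A(-x_1)\to(T_{x_1}\cap\Pi)^*$, $\alpha\mapsto d\alpha$, has a kernel of
dimension at least $m-j-1$. So its image does not change when we impose
vanishing at the other $m-j-1$ general points. Hence $d\alpha(w_1)=0$ for all
$\alpha\in A(-x_1)$, and likewise for $B$. By generic finiteness $w_1$ is a
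multiple of $x_1$. As $x_1\notin\Pi$, we get $w_1=0$.
\end{proof}

Now let $X$ have the value of $r$ and the geometric description of one of the
cases of Theorem \ref{main}. In cases (1)--(9) and (13), let $G$ be the space of
linear forms on $Y$. In cases (1)--(9) and (14) we have $W\supseteq\theta AB$
with $\dim A=\dim B=k+2$, where $A=B=G$ in (1)--(9).

\subsection{}
{\it $X$ is $k$--defective.} In (1)--(9) and (14) one has $r\leq4k+3$, and
$W(-2P)$ contains $\theta A(-P)B(-P)\neq0$. In (13) the space $G(-P)^2$ has
dimension $3$, so $s^{(k)}\leq4k+2$ for $v_2(Y)$ and for its projections. In
(10)--(12), for every $h$,
\begin{equation}\label{conebound}
s^{(h)}\leq s+(h+1)(\dim Z+1).
\end{equation}
For $h=k$ the right hand side is smaller than $\min\{r,4k+3\}$.

\subsection{}
{\it $X$ is minimally $k$--defective.} In (7)--(10$'$) the base of the cone is a
surface with $k$ independent general tangent planes. For $v_2(Y)$ this follows
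from \S \ref{facts}(f). In (10) and (10$'$) even $k+1$ planes are independent.
Indeed a $k$--defective surface is $k$--weakly defective, and general osculating
planes of a curve span as much as possible, as one sees by projecting from them
in turn. So a relation among $T_{p_1},\dots,T_{p_k}$ is a relation among the
points $T_{p_i}\cap\Pi$. If there were one, all the points $T_p\cap\Pi$ would
lie in a $\pp^{k-2}\subset\pp(\Pi)$, from which $X$ would project onto a
surface. This is excluded by $(*)$, or by the minimality of the vertex.

In the other cases, suppose that $X$ is minimally $h$--defective with
$1\leq h<k$. Then $r\geq4k+2>4h+5$. By Propositions \ref{squares} and
\ref{nodev} and Theorem \ref{partc}, the $h$--th contact locus is reducible. By
Theorem \ref{partb}, $X$ sits in a cone with vertex $\Pi$ over a variety of
dimension $3-j$, where $j\in\{1,2\}$ and $\dim\Pi<jk$. In (11) and (12) this
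contradicts $(*)$ or the minimality of the vertex. In (1)--(6) and (14) it
contradicts Lemma \ref{products} with $m=k+2$. In (13), the same lemma applied
to $v_2(Y)$ gives $\dim\Pi+2\geq j(k+3-j)=jk+2$, again a contradiction.

\subsection{}
{\it The invariants are as stated.} By parts (a)--(c) and \eqref{vertex},
$n_k=1$ holds exactly when $r=4k+2$ or $X$ is as in (12). So we must check that
the other descriptions exclude (12). For (11) this is part of the hypothesis. In
(10) and (10$'$), $X_k=Z_k$ is a surface. In (13), $W(-2Q)$ contains four
independent conics in the net $G(-Q)$, so $X_k$ is a surface. Finally, in (12)
the surface $\Gamma_0$ does not depend on $Q$ and is contracted by $\tau$. If
also $W\supseteq\theta AB$, then $\Gamma_0$ is contracted by all the general
pencils $A(-Q)$ and $B(-Q)$. So $AB$ maps $X$ to a curve, which is not the case
in (1)--(9) and (14).

\subsection{}
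{\it Higher secant varieties.} If $s^{(k)}\geq r-2$, then $X_{k+1}$ fills a
$\pp^0$ or a $\pp^1$, so $S^{k+1}(X)=\pp^r$. This covers (1)--(9), (14), and
(13) with $r<4k+5$. In (13) with $r=4k+5$, the square of the linear form through
$k+2$ general points of $Y$ shows that $S^{k+1}(X)\neq\pp^r$, so $X$ is
$(k+1)$--defective. In (10)--(12), formula \eqref{conebound} gives
$s^{(h)}<4h+3$ for all $h\geq k$. So $X$ is $h$--defective as soon as
$r\geq4h+3$, and Example \ref{missing} shows that $r$ can be arbitrarily large.
This completes the proof of Theorem \ref{main}.

\end{document}
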